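# A Short Proof of the Profit Bound for a Durable Good Monopolist with a Finite Time Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** A duropolist is the only seller of a good that each customer needs to buy just once. Berbeglia, Sloan and Vetta studied such a seller with finitely many consumers and a finite time horizon. They proved that, in every equilibrium with the skimming property, her profit is at most the static monopoly profit plus the static monopoly price, and hence at most twice the static monopoly profit. Their argument uses six lemmas and three inductions. We prove the full theorem with one comparison of static prices and one short induction. Separately, we show by example that the skimming hypothesis cannot be removed, which disproves a conjecture of the same authors.

*Keywords*: durable goods monopoly, atomic consumers, finite horizon, profit bounds, skimming property.

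## 1 Introduction

A good is *durable* if one purchase serves the buyer for many periods, and its sole seller is called a *duropolist*. Such a seller has a weakness. Once her keenest customers are served she will want to lower the price, and customers who foresee this may wait. Coase (1972) conjectured that, when prices can be revised quickly, this destroys her market power.

For non-atomic consumers and an infinite horizon, Gul, Sonnenschein and Wilson (1986) confirmed the conjecture under a stationarity assumption. Güth and Ritzberger (1998) showed that a deadline can restore the seller's profit. Atomic consumers behave very differently. Bagnoli, Salant and Swierzbinski (1989) found that, with finitely many consumers, an infinite horizon and enough patience, the seller can collect the entire surplus. This can exceed the static monopoly profit by an arbitrarily large factor.

Berbeglia, Sloan and Vetta (2014, 2019), henceforth BSV, treated atomic consumers with a deadline. Write $\Pi^D$ for the duropolist's profit, $\Pi^M$ for the static monopoly profit and $p_1$ for the static monopoly price. For equilibria in which consumers with higher valuations buy first, BSV proved that

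$$\Pi^M\le \Pi^D\le \Pi^M+p_1\le 2\,\Pi^M .$$

The upper bound is their main theorem, and theirs is the only proof of it that we know. Our comparisons and statement numbers refer to the arXiv text, as we have seen only the abstract of the journal version.

### 1.1 Contributions

Our main contribution, in Section 3, is a shorter proof of these inequalities. It uses no outside results.

BSV bound the profit one consumer at a time. Let $p_i$ be the static monopoly price when the $i-1$ highest consumers are removed. They show that these prices are non-increasing (Lemma 3.1) and, by induction on the horizon, that consumer $i$ pays at most $p_i$ if she buys before the deadline (Lemma 5.3). Buyers at the deadline may pay more. They are therefore split off (Lemma 5.4) and handled by an induction on the number of distinct static prices (Lemma 5.5). This gives $\Pi^D\le\sum_i p_i$ (Lemma 5.2). A third induction, on the number of consumers, bounds that sum (Lemma 5.6).

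We observe that the theorem can serve as its own induction hypothesis, once it is paired with a guarantee for the consumers: *each of them does at least as well as she would by paying the static monopoly price*. The guarantee bounds today's price, and the theorem bounds all later revenue at once. The deadline becomes the base case. There is then no need for the intermediate bound $\sum_i p_i$, or for the two inductions that lead into and out of it.

Two ingredients come from BSV. One is to test a price against a refusal by the lowest consumer who accepts it, which is their idea of a *threat price*. The other is the standard revealed-preference comparison in our Lemma 3.2, whose inequalities occur inside their proofs of Lemmas 3.1 and 5.6.

Section 4 is not needed for the proof. BSV conjectured that their bounds hold in all subgame perfect equilibria, and we give a four-period counterexample.

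## 2 The Model

We use the model of Bagnoli et al. (1989) in the undiscounted form studied by BSV. There are $T$ periods and $N$ consumers, with commonly known valuations $v_1\ge\dots\ge v_N\ge0$. Production is free. In each period the duropolist posts a non-negative price, and the remaining consumers simultaneously choose whether to buy. All actions are observed.

A consumer $j$ who buys at price $\mu$ leaves with utility $v_j-\mu$, and one who never buys has utility zero. The duropolist's profit $\Pi^D$ is the sum of the payments. An *equilibrium* is a subgame perfect Nash equilibrium in pure strategies.

**Definition 2.1 (Skimming property).** An equilibrium is *skimming* if, after every history and at every price, a purchase by one consumer implies a purchase by every remaining consumer of strictly higher valuation.

Strategies may depend on the whole history, and consumers with equal valuations may act differently. The subgame starting in any period is a game of the same kind, and a skimming equilibrium restricts to a skimming equilibrium of that subgame.

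Let $\mathcal G_i$ be the market formed by consumers $i,\dots,N$. Its *static monopoly profit* is

$$M_i=\max_{0\le q\le v_i}\; q\cdot\bigl|\{j\ge i: v_j\ge q\}\bigr| .$$

The maximizers are its *static monopoly prices*, and $p_i$ denotes the largest. Thus $\Pi^M=M_1$. For the empty market put $M_{N+1}=p_{N+1}=0$.

Section 3.1 shows that the theorem requires the largest maximizer. However, if one admits only equilibria whose final price follows a fixed tie-breaking rule on the remaining valuations, our proof applies unchanged with each $p_i$ chosen by that rule.

### 2.1 An Example

For the four-consumer example of BSV, these quantities are as follows.

| $i$ | $v_i$ | $p_i$ | $M_i$ | $M_i-M_{i+1}$ |
|---|---|---|---|---|
| 1 | 100 | 80 | 240 | 80 |
| 2 | 85 | 80 | 160 | 60 |
| 3 | 80 | 50 | 100 | 50 |
| 4 | 50 | 50 | 50 | 50 |

With two periods, the duropolist can sell twice at $80$ and then twice at $50$, earning $260>\Pi^M$. Set aside the first payment. The second is covered by $M_1-M_2$, and the later revenue is covered by $M_2$. So everything except one payment fits within $M_1$. The proof below does the same accounting in general.

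## 3 Duropoly Profits and Static Monopoly Profits

We begin with the lower bound. It follows from the familiar option of waiting for the deadline, which BSV mention in their introduction.

**Lemma 3.1.** *Every equilibrium satisfies $\Pi^D\ge\Pi^M$.*

*Proof.* This is trivial if $\Pi^M=0$. No consumer accepts a price above her valuation, and in the last period she accepts any price below it. So by posting $v_1+1$ before the last period and $p_1-\varepsilon$ in it, the duropolist earns at least $\Pi^M-N\varepsilon$. Let $\varepsilon\downarrow0$. ∎

The upper bound is Theorem 5.1 of BSV.

**Theorem 3.1.** *Every skimming equilibrium satisfies $\Pi^D\le\Pi^M+p_1\le2\,\Pi^M$.*

We need one fact about static pricing.

**Lemma 3.2.** *For $1\le i\le N$, we have $p_{i+1}\le M_i-M_{i+1}\le p_i$.*

*Proof.* At any price up to $v_i$, the market $\mathcal G_i$ has exactly one more customer than $\mathcal G_{i+1}$. Charging $p_{i+1}$ in $\mathcal G_i$ therefore gives $M_i\ge M_{i+1}+p_{i+1}$, and charging $p_i$ in $\mathcal G_{i+1}$ gives $M_{i+1}\ge M_i-p_i$. ∎

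*Proof of Theorem 3.1.* The second inequality holds because $p_1\le v_1\le M_1$. For the first, we show by induction on $T$ that, in every market and every skimming equilibrium,

* **(a)** each consumer $j$ has utility at least $v_j-p_1$;
* **(b)** $\Pi^D\le M_1+p_1$.

Both claims are trivial if $v_1=0$, so assume $v_1>0$. Let $\mu$ be the first price. Any consumer is free to accept it, so (a) holds whenever $\mu\le p_1$.

If $T=1$, the profit is at most $M_1$, and so it equals $M_1$ by Lemma 3.1. Hence $\mu$ is a static monopoly price and $\mu\le p_1$. Both claims follow.

Let $T>1$. If nobody buys in the first period, apply the induction hypothesis to the remaining periods. Otherwise, by skimming, we can order consumers of equal valuation so that the first-period buyers are $1,\dots,k$.

If consumer $k$ alone refused, play would continue in $\mathcal G_k$, where (a) gives her at least $v_k-p_k$. She chooses $v_k-\mu$ instead. Together with Lemma 3.2, this yields

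$$\mu\le p_k\le\dots\le p_1,$$

which proves (a).

Play actually continues in $\mathcal G_{k+1}$, where (b) bounds the remaining profit by $p_{k+1}+M_{k+1}$. (This also holds if $k=N$.) Using Lemma 3.2 again,

$$\begin{aligned}
\Pi^D&\le (p_1+\dots+p_k)+p_{k+1}+M_{k+1}\\
&\le p_1+\sum_{i=1}^{k}(M_i-M_{i+1})+M_{k+1}\;=\;p_1+M_1 .
\end{aligned}$$

This proves (b). ∎

### 3.1 A Tight Example

For completeness, we verify an example of BSV, which uses the strategies of Bagnoli et al. (1989). Take $T=2$, $v_1=N$ and $v_2=\dots=v_N=1$, so that $\Pi^M=p_1=N$. The duropolist always posts the highest remaining valuation, and each consumer accepts exactly the prices up to her own valuation.

A consumer who waits never sees a price below her valuation, so the consumers act optimally. In the last period, the highest remaining valuation is a static monopoly price. From the first period, the duropolist collects the sum of all valuations, which she cannot improve on. This is therefore a skimming equilibrium, and

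$$\Pi^D=2N-1=\Pi^M+p_1-1 .$$

Both $\Pi^D/\Pi^M\to2$ and $(\Pi^D-\Pi^M)/p_1\to1$ as $N$ grows. The price $1$ is also a static monopoly price here, and for $N\ge3$ the theorem would fail with it in place of $p_1$.

## 4 Non-Skimming Equilibria

Our induction used skimming only to identify the continuation markets as $\mathcal G_k$ and $\mathcal G_{k+1}$. At the end of their Section 6, BSV conjecture that the bounds survive without this hypothesis. They do not.

**Theorem 4.1.** *There is a four-period game with an equilibrium in which $\Pi^D>2\,\Pi^M$.*

*Proof.* The game starts in market $A$ of the following table, where $1^6$ stands for six consumers of valuation $1$.

| Market | Valuations | Static profit | Static monopoly prices |
|---|---|---|---|
| $A$ | $12,4,4,3,1^6$ | 12 | 12, 4, 3 |
| $B$ | $4,4,3,1^6$ | 9 | 3, 1 |
| $C$ | $4,4,1^6$ | 8 | 4, 1 |
| $D$ | $4,1^6$ | 7 | 1 |

As the horizon is finite, it suffices to check one-step deviations. Every game in this model has an equilibrium (BSV 2014, Theorem 3.1), and we play an arbitrary one in each subgame not described below. Those subgames arise only in three ways, and in none does the choice affect incentives:

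* A consumer buys out of turn, which fixes her payoff.
* Several consumers deviate together.
* One consumer is left alone in the market, and then has utility zero by Lemma 3.1.

In the subgames we describe, everyone accepts any price of at most $1$. This is optimal because a lone refuser gets zero. In the last period, consumers accept exactly the prices up to their valuations.

We first define three kinds of continuation equilibria, each for any number of remaining periods.

*Low$(X)$, for $X\in\{B,C\}$.* The duropolist posts $1$. If she posts more before the last period, nobody buys and play stays in Low$(X)$. Consumers are right to wait for the price $1$. The duropolist earns the static profit of $X$, and no deviation earns more.

*High$(X)$, for $X\in\{B,C\}$.* Before the last period the duropolist posts $13$, and nobody buys. In the last period she posts the largest static monopoly price. Any other early price is treated as in Low$(X)$, and play switches to Low$(X)$. Again she earns the static profit, and no deviation earns more.

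*Top, for market $A$.* The duropolist posts $12$, which is optimal in the last period. Before the last period, a price in $(1,12]$ is accepted by consumer 1 alone and is followed by Low$(B)$. Higher prices are refused. If nobody buys, play stays in Top. Consumer 1 gets zero by refusing, so accepting is optimal, and the others are right to wait for the price $1$. With at least two periods left, the duropolist earns $12+9=21$, and no other price earns more.

The equilibrium of the four-period game is as follows.

| Period | Market | Price | Who buys | If the buyer refuses | Other prices are treated as in |
|---|---|---|---|---|---|
| 1 | $A$ | 12 | the consumer of valuation 12 | Top | Top |
| 2 | $B$ | 3 | the consumer of valuation 3 | High$(B)$ | Low$(B)$ |
| 3 | $C$ | 3 | one fixed consumer of valuation 4 | High$(C)$ | Low$(C)$ |
| 4 | $D$ | 1 | all seven remaining consumers | – | – |

Each scheduled buyer has non-negative utility and would get zero by refusing. Everyone eventually buys and prices never rise, so nobody gains by buying early.

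From periods 1, 2, 3 and 4 onward, the duropolist earns $25$, $13$, $10$ and $7$. A deviation in those periods earns her at most $21$, $9$, $8$ and $7$, respectively. So this is an equilibrium, and

$$\Pi^D=25>24=\Pi^M+p_1=2\,\Pi^M .$$

∎

Skimming fails in period 2, when the consumer of valuation $3$ buys ahead of both consumers of valuation $4$.

## 5 Conclusions

The profit bound of BSV follows from one induction applied to two neighbouring markets. The market that the lowest buyer would enter by refusing limits the current price. The market she leaves behind by accepting limits all later revenue.

The skimming hypothesis is needed. Our counterexample, however, relies on ties between static monopoly prices that are broken according to the history. We have not determined whether the bound holds for all equilibria when every submarket has a unique static monopoly price, or whether some constant larger than two works in general.
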